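\documentclass[11pt]{article}

\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{booktabs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\eps}{\epsilon}
\newcommand{\DI}{\mathrm{DI}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\head}[1]{\vspace{2mm}\noindent{\bf #1\ }}

\begin{document}

\title{Statistics of Similarity Graphs without Degree Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Zhang proved that the diversity index of a similarity graph, given as a node-arrival stream of length $n$, can be $(1+\eps)$-approximated in three passes and $O(\eps^{-2}\sqrt n\log n)$ words. We give a short proof of this theorem, using one importance-sampling estimator and one variance calculation. The proof also saves a factor of $1/\eps$ in space and yields an exact diversity sampler. In addition, we derive their two algorithms for degree moments from a single sample, and their lower bounds from two constructions.
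\end{abstract}

\section{Introduction}
\label{sec:intro}

Classical stream statistics treat two items as either equal or unrelated. To account for items that are merely alike, Liu and Zhang~\cite{LZ26} replace the frequency of an item by its total similarity to the stream.

Formally, a stream $\sigma=(\sigma_1,\ldots,\sigma_n)\in U^n$ comes with a symmetric function $f:U\times U\to[0,1]$ such that $f(x,x)=1$. Its \emph{similarity graph} has node set $[n]$, and node $j$ has degree
\[
d_j=\sum_{i\in[n]}f(\sigma_i,\sigma_j)\in[1,n].
\]
There are four tasks:
\begin{enumerate}
\item estimate the \emph{diversity index} $\DI=\sum_j 1/d_j$;
\item \emph{$L_\DI$-sampling}: output node $j$ with probability $d_j^{-1}/\DI$;
\item estimate the \emph{degree moment} $M_p=\sum_j d_j^p$, for a constant $p>0$;
\item \emph{$L_{M_p}$-sampling}: output node $j$ with probability $d_j^p/M_p$.
\end{enumerate}

The principal result of~\cite{LZ26}, Theorem~1 there, estimates $\DI$ in three passes and $O(\eps^{-2}\sqrt n\log n)$ words. Its proof uses a random \emph{witness set} to classify every node as having high or low degree. It shows that the classification is nearly correct for all nodes at once and that all high degrees are estimated accurately. Conditioned on this, it analyzes a second estimator for the low-degree class. The other three algorithms of~\cite{LZ26} are built on the same classification.

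We show that the classification is unnecessary. For $\DI$, the witness set need not estimate any degree accurately. We use it only to choose sampling probabilities, so that our estimator is unbiased for \emph{every} witness set. The proof then reduces to bounding one expectation.

\head{The Computational Model.}
We use the model of~\cite{LZ26}. An algorithm scans the stream a few times and can evaluate $f$ only on items that it currently holds. Items and real numbers occupy $O(1)$ words, arithmetic is exact, and the algorithm may toss a coin with any bias it has computed. Storing node $j$ means storing $(j,\sigma_j)$. One pass suffices to find the exact degrees of all nodes stored before it began.

\head{Notation and Conventions.}
We write $x=y\pm z$ for $|x-y|\le z$. A \emph{$(1+\eps,\delta)$-approximation} of $F$ equals $(1\pm\eps)F$ with probability at least $1-\delta$. A \emph{$(1+\eps,\delta)$-sampler} fails with probability at most $\delta$ and, given that it does not fail, outputs each node with $1\pm\eps$ times its target probability. We call it \emph{exact} if this holds with $\eps=0$. Hidden constants may depend on $p$, and $n\ge2$.

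\head{Our Results.}
Section~\ref{sec:algo} proves the following for all $\eps,\delta\in(0,1)$.
\begin{itemize}
\item $\DI$ has a three-pass $(1+\eps,\delta)$-approximation in $O(\eps^{-1}\sqrt n\log(2/\delta))$ words (Theorem~\ref{thm:DI}). Taking $\delta=n^{-3}$ gives the theorem of Liu and Zhang, with $\eps^{-1}$ in place of $\eps^{-2}$.
\item There is a three-pass exact $L_\DI$-sampler with failure probability $\delta$ that uses $O(\sqrt n\log(2/\delta))$ words (Theorem~\ref{thm:LDI}).
\item One two-pass algorithm both estimates $M_p$ and performs $L_{M_p}$-sampling, in the same space as the two algorithms of~\cite{LZ26} (Theorems~\ref{thm:Mp} and~\ref{thm:LMp}). It needs neither exponential variables nor a pseudorandom generator.
\end{itemize}
Table~\ref{tab:summary} compares the bounds. For completeness, Section~\ref{sec:lb} reproves the lower bounds of~\cite{LZ26} in a unified form. The proof of Theorem~\ref{thm:DI} is complete by the end of Section~\ref{sec:DI}.

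\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lcll@{}}
\toprule
Problem & Passes & Liu and Zhang~\cite{LZ26} & This paper\\
\midrule
$\DI$ & 3 & $O(\eps^{-2}\sqrt n\log n)$ & $O(\eps^{-1}\sqrt n\log n)$\\
$L_\DI$-sampling & 3 & $O(\eps^{-2}\sqrt n\log n)$ & $O(\sqrt n\log n)$, exact\\
$M_p$ & 2 & $O(\eps^{-2}n^{1-1/(p+1)}\log n)$ & same\\
$L_{M_p}$-sampling & 2 & $O(\eps^{-2}n^{1-1/(p+1)}\log n)$ & same, never fails\\
\bottomrule
\end{tabular}
\caption{Space in words. In the last column, all failure probabilities are polynomially small in $n$.}
\label{tab:summary}
\end{table}

\subsection{Related Work}

\noindent{\bf Similarity Graphs in Node-Arrival Streams.\ }
We take from~\cite{LZ26} the idea of a witness set, the roles of the passes, the scale $n^{1/(p+1)}$ for degree moments, and the lower-bound reductions. Zhang~\cite{Z26a} later showed that estimating $\DI$ in two passes requires linear space, and quoted the three-pass upper bound from~\cite{LZ26}. He also gave samplers with failure probability and total variation error $n^{-c}$. For $L_\DI$, Theorem~\ref{thm:LDI} matches his $O(\sqrt n\log n)$ words and has no error in the distribution. His $L_{M_p}$-sampler uses $O(n^{1-1/(p+1)}\log n)$ words, and our results do not subsume it.

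\head{Special Similarity Functions.}
One pass suffices for the Gaussian kernel in fixed dimension~\cite{Z26c} and for nonnegative cosine similarity~\cite{Z26b}. The diversity estimator of~\cite{Z26b} also favors nodes of small degree when sampling. There, the degrees can be read from the running sum of the stream vectors, which has no analogue for a general $f$.

\head{Other Related Work.}
Our tools are classical. We use the importance-sampling estimator of Hansen and Hurwitz~\cite{HH43}, weighted reservoirs~\cite{Chao82}, rejection sampling, and the median trick~\cite{AMS99}. Lemma~\ref{lem:neg} is a standard use of the integral formula for negative moments of Chao and Strawderman~\cite{CS72}. Importance sampling guided by coarse estimates is also familiar in sublinear algorithms; see, e.g.,~\cite{BHRRS}. For Boolean $f$, the diversity index is the Caro--Wei bound, which was studied for streams with explicit edges in~\cite{CDK18}.

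\section{Algorithms}
\label{sec:algo}

We assume that $n$ is known until Section~\ref{sec:unknown}. All our algorithms use the following two primitives.

\head{Witness Sets.}
Given an integer $b\ge1$, cut the stream into blocks of $b$ consecutive positions, padding the last block with empty positions. Choose one position from each block, uniformly and independently. The nodes at these positions form the \emph{witness set} $S$, of size at most $\lceil n/b\rceil$. Each node belongs to $S$ with probability $1/b$. Let
\[
Y_j=\sum_{i\in S}f(\sigma_i,\sigma_j).
\]
Then $Y_j\le d_j$ always, and $Y_j$ is a sum of independent $[0,1]$-valued variables, one per block, with $\E[Y_j]=d_j/b$.

\head{Weighted Reservoirs.}
A \emph{reservoir} holds one node and a running total $A$. When a node is offered with weight $a>0$, we add $a$ to $A$ and then replace the held node by the new one with probability $a/A$. Offers of weight zero are ignored. If the successive totals are $A_1,\ldots,A_N$, the $k$-th offer is held at the end with probability $\frac{a_k}{A_k}\prod_{l>k}\frac{A_{l-1}}{A_l}=\frac{a_k}{A_N}$.

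\subsection{Diversity Index}
\label{sec:DI}

\begin{algorithm}[t]
\caption{Diversity index estimation}
\label{alg:DI}
\DontPrintSemicolon
\KwIn{a stream $\sigma$, a similarity function $f$, positive integers $b$ and $m$}
\emph{Pass 1:} store a witness set $S$ with block length $b$\;
\emph{Pass 2:} offer each node $j$, with weight $a_j=1/(1+Y_j)$, to $m$ independent reservoirs\;
let $J_1,\ldots,J_m$ be the nodes they hold, and let $A=\sum_j a_j$ be their common total\;
\emph{Pass 3:} compute the degrees of $J_1,\ldots,J_m$\;
\Return the average $Z$ of the values $Z_i=A\,(1+Y_{J_i})/d_{J_i}$, $i\in[m]$\;
\end{algorithm}

\noindent{\bf The Ideas and Algorithm Descriptions.\ }
Ideally we would sample node $j$ with probability proportional to $1/d_j$. Algorithm~\ref{alg:DI} uses $1/(1+Y_j)$ instead, which can be computed when $j$ arrives, and corrects the discrepancy once it knows the degrees of the sampled nodes. The substitute is never less than half of $1/d_j$, and on average it is at most $b$ times $1/d_j$. Hence $O(b/\eps^2)$ samples suffice. It remains to balance this against the $n/b$ witnesses.

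\head{The Analysis.}

\begin{theorem}
\label{thm:DI}
For every similarity function $f$ and all $\eps,\delta\in(0,1)$, a $(1+\eps,\delta)$-approximation of $\DI$ can be computed in three passes and $O(\eps^{-1}\sqrt n\log(2/\delta))$ words.
\end{theorem}

We need one inequality.

\begin{lemma}
\label{lem:neg}
If $Y$ is a sum of independent $[0,1]$-valued variables and $\mu=\E[Y]>0$, then $\E[1/(1+Y)]\le1/\mu$.
\end{lemma}

\begin{proof}
Let $0<z\le1$. By convexity, $z^x\le1-(1-z)x$ for $x\in[0,1]$, so each summand $X$ satisfies $\E[z^X]\le e^{-(1-z)\E[X]}$. Multiplying these bounds and integrating,
\[
\E\Big[\frac1{1+Y}\Big]=\int_0^1\E[z^Y]\,dz\le\int_0^1e^{-(1-z)\mu}\,dz\le\frac1\mu.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DI}]
Given $S$, the nodes $J_i$ are independent, and $\Pr[J_i=j\mid S]=a_j/A$. We have
\begin{equation}
\label{eq:three}
\E[Z_i\mid S]=\sum_j\frac{a_j}{A}\cdot\frac{A}{a_jd_j}=\DI,
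\qquad 0\le Z_i\le2A,
\qquad \E[A]\le\sum_j\frac b{d_j}=b\cdot\DI.
\end{equation}
The second statement holds because $1+Y_j\le2d_j$, and the third is Lemma~\ref{lem:neg} applied to each $Y_j$. The first two give $\Var[Z_i\mid S]\le\E[Z_i^2\mid S]\le2A\cdot\DI$. Therefore
\[
\E\big[(Z-\DI)^2\big]=\E\big[\Var[Z\mid S]\big]\le\frac{2\,\E[A]\cdot\DI}{m}\le\frac{2b}{m}\,\DI^2.
\]
Take $b=\lfloor\eps\sqrt n\rfloor$ and $m=\lceil8b/\eps^2\rceil$. (If $b=0$, then $n<\sqrt n/\eps$ and we store the whole stream.) By Chebyshev's inequality, $Z=(1\pm\eps)\DI$ with probability at least $3/4$. The space is $O(n/b+m)=O(\sqrt n/\eps)$. The median of $O(\log(2/\delta))$ independent copies, run in parallel, has error probability at most $\delta$.
\end{proof}

\subsection{\texorpdfstring{$L_\DI$}{L-DI}-Sampling}

\noindent{\bf The Ideas and Algorithm Descriptions.\ }
By~\eqref{eq:three}, the number $Z_i/(2A)$ is a probability. We run Algorithm~\ref{alg:DI} with $b=\lfloor\sqrt n\rfloor$ and $m=4b$, and accept each $J_i$ independently with probability $Z_i/(2A)$. We return the first accepted node, and fail if there is none.

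\head{The Analysis.}

\begin{theorem}
\label{thm:LDI}
For every $f$ and $\delta\in(0,1)$, there is an exact $L_\DI$-sampler with failure probability at most $\delta$ that uses three passes and $O(\sqrt n\log(2/\delta))$ words.
\end{theorem}

\begin{proof}
Given $S$, the $m$ trials are independent, and each one selects and accepts node $j$ with probability $1/(2Ad_j)$. So node $j$ is returned with probability $c_S/d_j$, where $c_S$ does not depend on $j$. Averaging over $S$ preserves this form, and thus the sampler is exact.

Given $S$, a trial succeeds with probability $x=\DI/(2A)$, so all trials fail with probability $(1-x)^m\le1/(mx)=2A/(m\cdot\DI)$. By~\eqref{eq:three}, this has expectation at most $2b/m=1/2$. Run $\lceil\log_2(1/\delta)\rceil$ independent copies and use the first that succeeds.
\end{proof}

\subsection{\texorpdfstring{$M_p$}{Mp}-Estimation}
\label{sec:Mp}

\begin{algorithm}[t]
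\caption{$M_p$-estimation and $L_{M_p}$-sampling}
\label{alg:Mp}
\DontPrintSemicolon
\KwIn{a stream $\sigma$, a similarity function $f$, a positive integer $b$}
\emph{Pass 1:} store a witness set $S$ with block length $b$\;
\emph{Pass 2:} compute the degrees of the nodes in $S$; also offer each node $j$ to a reservoir with weight $h(bY_j)$\;
after the pass, offer each $j\in S$ to the same reservoir again, with weight $b\,g(d_j)$\;
\Return the reservoir's total $W$ as the estimate, and its node as the sample\;
\end{algorithm}

\noindent{\bf The Ideas and Algorithm Descriptions.\ }
Instead of dividing the nodes into two classes, we divide each term $d_j^p$ into two parts. Let
\[
T=n^{1/(p+1)},\qquad g(x)=\min\{x^p,T^p\},\qquad h(x)=\max\{x^p-T^p,0\},
\]
so that $x^p=g(x)+h(x)$. The part $g(d_j)$ is bounded, so its sum can be estimated from the exact degrees of the witnesses. The part $h(d_j)$ vanishes unless $d_j$ is large, and then $bY_j$ is a good estimate of $d_j$. Since the split does not depend on $S$, one witness set serves both purposes. Algorithm~\ref{alg:Mp} gives node $j$ the total weight
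\[
W_j=b\,g(d_j)\,\one\{j\in S\}+h(bY_j),\qquad\text{and}\qquad W=\sum_jW_j.
\]

\head{The Analysis.}

\begin{theorem}
\label{thm:Mp}
For every $f$, $p>0$ and $\eps\in(0,1)$, a $(1+\eps,n^{-p-2})$-approximation of $M_p$ can be computed in two passes and $O(\eps^{-2}n^{1-1/(p+1)}\log n)$ words.
\end{theorem}

Let $\eta=c\eps$, where $c\le1/4$ is a sufficiently small constant depending on $p$, and set
\[
b=\Big\lfloor\frac{\eta^2T}{3(p+5)\ln n}\Big\rfloor.
\]
If $b=0$, the space bound allows us to store the whole stream and answer exactly. Otherwise the space $O(n/b)$ is as claimed. In this case $n>100$, so the failure probability $n^{-p-2}$ is below the $0.01$ required in~\cite{LZ26}.

\begin{lemma}
\label{lem:Mp}
With probability at least $1-n^{-p-2}$, we have $h(bY_j)=h(d_j)\pm O(\eta)d_j^p$ for all $j$, and $W=(1\pm O(\eta))M_p$.
\end{lemma}

\begin{proof}
We use the Chernoff bound in this form: if $V$ is a sum of independent $[0,1]$-valued variables and $B\ge\E[V]$, then $\Pr[|V-\E[V]|>\eta B]\le2e^{-\eta^2B/3}$. Apply it to each $V=Y_j$ with $B=\max\{d_j,T\}/b$, and to $V=\sum_{j\in S}g(d_j)/T^p$ with $B=M_p/(bT^p)$. Since $M_p\ge n=T^{p+1}$, we have $B\ge T/b$ in all $n+1$ cases. So, except with probability $2(n+1)n^{-p-5}\le n^{-p-2}$,
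\[
bY_j=d_j\pm\eta\max\{d_j,T\}\ \text{ for all }j,
\qquad
b\sum_{j\in S}g(d_j)=\sum_jg(d_j)\pm\eta M_p.
\]
If $d_j\le T/2$, then $bY_j\le T$ and $h(bY_j)=h(d_j)=0$. Otherwise $bY_j=(1\pm2\eta)d_j$, and so $|h(bY_j)-h(d_j)|\le|(bY_j)^p-d_j^p|=O(\eta)d_j^p$. This is the first claim. Summing it over $j$ and adding the estimate for $g$ gives the second.
\end{proof}

Theorem~\ref{thm:Mp} follows by the choice of $c$.

\subsection{\texorpdfstring{$L_{M_p}$}{L-Mp}-Sampling}

We keep the parameters of Section~\ref{sec:Mp} and return the node held by the reservoir.

\begin{theorem}
\label{thm:LMp}
For every $f$, $p>0$ and $\eps\in(0,1)$, there is a $(1+\eps,0)$-$L_{M_p}$-sampler that uses two passes and $O(\eps^{-2}n^{1-1/(p+1)}\log n)$ words.
\end{theorem}

\begin{proof}
As before, assume $b\ge1$; this forces $\eta\ge1/n$. Since $b\le n$, the set $S$ is nonempty and $W>0$. Thus the algorithm never fails, and it returns node $j$ with probability $\E[W_j/W]$.

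Let $\cE$ be the event in Lemma~\ref{lem:Mp}, and let $\gamma=\Pr[\lnot\cE]\le n^{-p-2}$. The variable $W_j^*=b\,g(d_j)\one\{j\in S\}+h(d_j)$ has mean $d_j^p$ and lies in $[0,bd_j^p]$. Hence $\E[W_j^*\one_\cE]=(1\pm b\gamma)d_j^p$. On $\cE$ we have $W_j=W_j^*\pm O(\eta)d_j^p$ and $W=(1\pm O(\eta))M_p$, while $0\le W_j/W\le1$ always. Therefore
\[
\E[W_j/W]=\big(1\pm O(\eta+b\gamma)\big)\frac{d_j^p}{M_p}\pm\gamma.
\]
Finally, $b\gamma\le\eta$ and $\gamma\le\eta n^{-p-1}\le\eta d_j^p/M_p$, so the relative error is $O(\eta)$. This is at most $\eps$ for small $c$.
\end{proof}

\subsection{Streams of Unknown Length}
\label{sec:unknown}

The first pass uses $n$ only to set $b=\lfloor\beta(n)\rfloor$, where $\beta(N)$ is $\eps\sqrt N$, $\sqrt N$, or $\eta^2N^{1/(p+1)}/(3(p+5)\ln N)$. The proofs hold for any integer $b$ between $\beta(n)/2$ and $\beta(n)$. In each case $\max\{1,\beta(N)\}$ is nondecreasing for $N\ge2$, since the third function is below $1$ wherever it decreases.

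Start with $b=1$, and after $N\ge2$ arrivals let $b$ be the largest power of two not exceeding $\max\{1,\beta(N)\}$. When $b$ doubles, merge the blocks in consecutive pairs, and keep one of the two chosen positions in each pair by a fair coin toss. (Positions in future blocks are drawn when needed.) The result is a witness set for the new block length. It has $O(N/b)$ nodes at time $N$, so the space bounds are unchanged. If $\beta(n)<1$, the whole stream has been stored.

\section{Lower Bounds}
\label{sec:lb}

This section combines the eight lower bounds of~\cite{LZ26}. The reductions are adapted from theirs.

Fix $r\in\{-1\}\cup(0,\infty)$ and put $q=|r|$. Call $d_j^r$ the \emph{mass} of node $j$, so that the total mass $M_r$ is $\DI$ when $r=-1$. Throughout, $\eps\in(0,0.9)$ and $n$ is large. A $(1+\eps,0.49)$-sampler returns a node from a set holding a fraction $\alpha$ of the mass with probability between $0.05\alpha$ and $2\alpha$.

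In \textsc{Index}, Alice has $x\in\{0,1\}^k$ and sends one message to Bob, who has $\ell\in[k]$ and must output $x_\ell$. In \textsc{Disj}, they have $x,y\in\{0,1\}^k$ and must decide interactively whether $x_i=y_i=1$ for some $i$.

\begin{lemma}[\cite{KN97,BJKS04}]
\label{lem:cc}
Solving \textsc{Index} or \textsc{Disj} with probability $0.51$ takes $\Omega(k)$ bits of communication.
\end{lemma}

The players simulate a streaming algorithm by passing its memory between them. Both constructions have an integer parameter $t\ge1$, and we write $k=\lfloor n/(2t)\rfloor$ and $\rho=(t+1)^q$. Each player creates $tk$ nodes. The remaining nodes are padding: they form a separate clique if $r=-1$, and are isolated if $r>0$. Their mass is at most $1$ or $2t$, respectively. An item records its owner, its group, a serial number, and the relevant input bit or index. So items have $O(\log n)$ bits, and the edges below are given by a Boolean $f$.

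\subsection{One Pass}

\begin{theorem}[\cite{LZ26}]
For every constant $C\ge1$, a one-pass algorithm that estimates $M_r$ within a factor $C$ with probability $0.51$ needs $\Omega(n)$ bits. So does a one-pass $(1+\eps,0.49)$-sampler.
\end{theorem}

\begin{proof}
Choose a constant $t$ with $\rho>\max\{3C^2,1000\}$. Alice creates $k$ groups of $t$ nodes. Each is a clique if $r=-1$ and an independent set if $r>0$, so on its own it has mass $u=1$ or $u=t$, respectively. Bob's $tk$ nodes are pairwise nonadjacent. If $x_\ell=1$, they are all joined to all of group $\ell$. There are no other edges.

For $r=-1$, we have $M_r\le2k+1$ if $x_\ell=1$ and $M_r\ge k+tk$ otherwise. For $r>0$, we have $M_r=n$ if $x_\ell=0$ and $M_r\ge tk\rho$ otherwise. Either way, $M_r\le3ku$ for one value of $x_\ell$ and $M_r\ge\rho ku$ for the other, so a factor-$C$ estimate reveals $x_\ell$.

Alice's groups other than $\ell$ always have total mass $(k-1)u$. This is at least $1/6$ of $M_r$ in the first case, and at most $1/\rho$ of it in the second. A sampler therefore hits these groups with probability at least $0.008$ or at most $0.002$, and a constant number of copies tells the cases apart. Lemma~\ref{lem:cc} gives $\Omega(k)=\Omega(n)$.
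\end{proof}

\subsection{Multiple Passes}

\begin{theorem}[\cite{LZ26}]
With $O(1)$ passes, a $(1+\eps,0.49)$-approximation of $M_r$ needs $\Omega(\min\{n,\eps^{-1/(q+1)}n^{q/(q+1)}\})$ bits, and a $(1+\eps,0.49)$-sampler needs $\Omega(n^{q/(q+1)})$ bits.
\end{theorem}

\begin{proof}
Group $i\in[k]$ has $t$ nodes from each player, and is either edgeless or a complete bipartite graph between the two sides. For $r>0$ it is complete bipartite exactly when $x_iy_i=1$, and for $r=-1$ exactly when $x_iy_i=0$. Its degrees are all $1$ or all $t+1$. So it has some fixed mass $u$ when $x_iy_i=0$, and mass $\rho u$ otherwise. The padding has mass at most $u$. Hence
\begin{equation}
\label{eq:gadget}
M_r=M^0+(\rho-1)u\sum_ix_iy_i,\qquad\text{where }M^0\le2ku\text{ does not depend on }x,y.
\end{equation}
Let $\kappa=1-2^{-q}$ and $t=\lceil(20\eps n/\kappa)^{1/(q+1)}\rceil$. Then $\rho-1\ge\kappa t^q\ge20\eps n/t\ge40\eps k$, so an intersection makes $M_r\ge(1+20\eps)M^0$. Since $(1-\eps)(1+20\eps)>1+\eps$, the estimate solves \textsc{Disj}. This gives $\Omega(k)$, which is the first bound.

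For samplers, define $t$ with $1$ in place of $\eps$. If any group has $x_iy_i=1$, then such groups hold at least half of the mass, and a constant number of copies returns a node from one of them with probability at least $2/3$. The players check the returned groups using $O(\log k)$ further bits. Thus the sampler needs $\Omega(k)=\Omega(n^{q/(q+1)})$ bits.
\end{proof}

\section{Concluding Remarks}

The space bound in Theorem~\ref{thm:DI} has the right dependence on $\eps$ as well as on $n$. This follows from~\eqref{eq:gadget} and a result of Woodruff and Zhang~\cite{WZ14}, in the form quoted in~\cite{ZWJ15}. Suppose that $R$ and $L$ are large, and that the players hold $R$ pairs of subsets of $[L]$, each pair sharing at most one element. Then counting the intersecting pairs to within $\sqrt R/2$, with high constant probability, takes $\Omega(RL)$ bits.

Let $C/\sqrt n\le\eps\le1/C$ for a large constant $C$. Use~\eqref{eq:gadget} with $r=-1$, $R=\lfloor1/(36\eps^2)\rfloor$, $t=L=\lfloor\sqrt{n/(2R)}\rfloor$ and $k=RL$; the padding clique has mass at most $1$ whatever its size. Each intersection adds $tu$ to $\DI$, and $\DI\le3Rtu$. So a $(1+\eps)$-approximation determines the count to within $3\eps R\le\sqrt R/2$. With $O(1)$ passes it therefore needs $\Omega(RL)=\Omega(\sqrt n/\eps)$ bits.

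For $\DI$, in this range of $\eps$ and up to the word size, this answers the question in~\cite{LZ26} about the dependence on $\eps$. We leave the corresponding question for $M_p$ open.

\end{document}
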